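\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{uha}{Uniform Hypoellipticity Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bch}{\bar{\mathcal H}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\title{A Short Proof of the Local Estimates for Hypoelliptic Differential
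Equations driven by Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a uniformly hypoelliptic differential equation driven by a
fractional Brownian motion with Hurst parameter $H>1/4$. Geng, Ouyang and
Tindel obtained sharp local estimates for its control distance and a sharp
local lower bound for the density of its solution. We give a short proof of all
their main results. It consists in perturbing one fixed loop in finitely many
directions and lifting curves through the resulting end-point map. The same
argument yields a Gaussian lower bound for the density in small time and at
small distance.

\medskip
\noindent\textit{MSC:} 60H10, 60G15, 53C17.
\textit{Keywords:} rough paths, fractional Brownian motion, control distance,
density estimates.
\end{abstract}

\section{Introduction}

This introduction has three parts. Section~\ref{s:background} presents the
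problem and its history, Section~\ref{s:results} states the theorems, and
Section~\ref{s:strategy} explains the method and where its ingredients come
from.

\subsection{Background and motivation}\label{s:background}

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter
$H\in(1/4,1)$, and let $V_1,\dots,V_d$ be $C_b^\infty$ vector fields on $\R^N$.
By the work of Lyons \cite{Lyons98} and Coutin-Qian \cite{CQ}, the equation
\begin{equation}\label{eq:sde}
dX_t=\sum_{i=1}^d V_i(X_t)\,dB^i_t,\qquad X_0=x,\qquad 0\le t\le1,
\end{equation}
has a unique solution in the sense of rough paths. Under H\"ormander's
condition, $X_t$ has a smooth density $p(t,x,\cdot)$ (cf.
\cite{BH07,CF10,CHLT15}). When $H=1/2$, two-sided Gaussian bounds on $p$ go
back to Jerison and S\'anchez-Calle \cite{JS86} and to Kusuoka-Stroock
\cite{KS87}. For other values of $H$ the Markov property is lost, and less is
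known. Varadhan estimates were proved in \cite{BOZ15}, and the particular case
of the signature of $B$ was treated in \cite{BFO19}.

The sharp local lower bound for a general hypoelliptic system is due to Geng,
Ouyang and Tindel \cite{GOT}, who follow the plan of \cite{KS87}. They
approximate $X_t$ by a function of the truncated signature of $B$ and prove
that this signature has a positive density. They transfer this information to
the approximation by a disintegration formula, and then to $X_t$ by Fourier
analysis and Malliavin calculus. Along the way they need a comparison of
control distances, which they obtain by concatenating infinitely many
correcting paths and estimating the Cameron-Martin norm of the result by
fractional calculus.

Our aim is to show that all these steps can be replaced by one
finite dimensional construction. The proof below needs no estimate on a
Malliavin matrix, no signature density and no approximating process. It uses no
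result of \cite{GOT} or \cite{KS87}, nor the Chow-Rashevskii and ball-box
theorems.

\subsection{Statement of main results}\label{s:results}

For a word $\alpha$ in the letters $1,\dots,d$, of length $|\alpha|\ge1$,
define $V_{[\alpha]}$ by $V_{[i]}=V_i$ and
$V_{[(i,\alpha)]}=[V_i,V_{[\alpha]}]$. The following hypothesis is in force
throughout.

\begin{uha}
The fields $V_i$ are of class $C_b^\infty$, and for some integer $l\ge1$,
\begin{equation}\label{eq:hypo}
\inf_{x\in\R^N}\ \inf_{|\eta|=1}\ \sum_{1\le|\alpha|\le l}
\langle V_{[\alpha]}(x),\eta\rangle^2>0 .
\end{equation}
We take $l$ to be the least such integer.
\end{uha}

\begin{defn}\label{def:distance}
Write $\Phi_s(x;h)$ for the solution at time $s$ of
$dx_s=\sum_iV_i(x_s)\,dh^i_s$, $x_0=x$, and $\bch$ for the Cameron-Martin space
of $B$ on $[0,1]$. The \textit{control distance function} and its balls are
\[
d_H(x,y)=\inf\{\|h\|_{\bch}:\Phi_1(x;h)=y\},\qquad
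B_H(x,r)=\{y:d_H(x,y)<r\}.
\]
\end{defn}

The set $B_H(x,r)$ is a continuous image of an open ball of $\bch$, so it is
Lebesgue measurable. Our first statement combines Theorems 1.2 and 1.3 of
\cite{GOT}.

\begin{thm}\label{thm:distance}
There is $\delta_0>0$, depending only on the vector fields, such that for all
$H,H'\in(1/4,1)$ and $|x-y|<\delta_0$,
\[
C_{H,V}^{-1}\,|x-y|\le d_H(x,y)\le C_{H,V}\,|x-y|^{1/l}
\qquad\text{and}\qquad
d_H(x,y)\le C_{H,H',V}\,d_{H'}(x,y).
\]
In particular, each $d_H$ is locally equivalent to the sub-Riemannian distance
$d_{1/2}$.
\end{thm}

The second statement is Theorem 1.5 of \cite{GOT}, without the hypothesis made
there that the span of $V_1,\dots,V_d$ has constant dimension. Other positivity
criteria can be found in \cite{BNOT16,IP}.

\begin{thm}\label{thm:positive}
We have $p(t,x,y)>0$ for all $t\in(0,1]$ and $x,y\in\R^N$.
\end{thm}

We now come to the main result.

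\begin{thm}\label{thm:main}
There are constants $c,C,r_0>0$, depending only on $H$ and the vector fields,
such that
\begin{equation}\label{eq:gaussian}
p(t,x,y)\ge\frac{c}{|B_H(x,t^H)|}\,
\exp\Big(-C\,\frac{d_H(x,y)^2}{t^{2H}}\Big)
\qquad\text{whenever}\quad t^H+d_H(x,y)\le r_0 .
\end{equation}
In particular, with $\tau=(r_0/2)^{1/H}$,
\begin{equation}\label{eq:local}
p(t,x,y)\ge\frac{c\,e^{-C}}{|B_H(x,t^H)|}
\qquad\text{whenever}\quad d_H(x,y)\le t^H\ \text{ and }\ t<\tau .
\end{equation}
\end{thm}

Inequality \eqref{eq:local} is Theorem 1.6 of \cite{GOT}. Gaussian lower bounds
were left there as a problem for future work, and we know of no earlier proof
of \eqref{eq:gaussian} for general hypoelliptic systems with $H\ne1/2$.

\subsection{Strategy and outlook}\label{s:strategy}

Fix a small scale $\ep$, and measure lengths in $\R^N$ by means of the frame
$(\ep^{|\alpha|}V_{[\alpha]})_{|\alpha|\le l}$. We construct a smooth loop $g$
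and smooth paths $k_1,\dots,k_n$, and study the map
\[
\xi\in\R^n\longmapsto\Phi_1\Big(x;\ep\big(w+g+\textstyle\sum_j\xi_jk_j\big)\Big),
\]
where $w$ is a small rough path. In the above frame its derivative is close to
the identity matrix, uniformly in $x$, $\ep$ and $w$. Short curves in $\R^N$
can therefore be lifted to the parameter space. This has two consequences.

\smallskip
\noindent(i) Every point near $x$ is reached by a control from one finite
dimensional family of smooth paths. On such a family all norms are equivalent,
and Theorem~\ref{thm:distance} follows.

\noindent(ii) The image of Lebesgue measure under this map satisfies a Harnack
inequality. Its density is thus at least a constant divided by the volume of a
ball. Averaging the Cameron-Martin formula over $\xi$ turns this into
Theorem~\ref{thm:main}.

\smallskip
The ingredients have a long history. The distances $\rho_\ep$ of
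Section~\ref{s:frame} are a fixed-scale version of a metric of
Nagel-Stein-Wainger \cite{NSW}, to whom the doubling of sub-Riemannian balls is
due. The linear system \eqref{eq:system} for the derivative in the frame of
brackets is a variant of the one used by Kusuoka \cite{Ku03}, and by
Baudoin-Ouyang-Zhang \cite{BOZ16} for fractional noise. Linearizing along a
loop is Coron's return method \cite{Coron}, and lifting curves through an
end-point map is Sussmann's continuation method \cite{Sussmann}. Lifts of
vector fields to Wiener space were used for lower bounds by Malliavin and
E.~Nualart \cite{MN09}. Finite dimensional Cameron-Martin perturbations are the
classical tool for positivity (cf. Bismut \cite{Bismut} and Ben
Arous-L\'eandre \cite{BL91}). Our contribution is to combine these ideas
uniformly in the scale, so that neither a density nor a volume has to be
computed.

\begin{rem}
We make no claim at large distances, where other phenomena occur. For instance,
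Boedihardjo, Geng and Wang \cite{BGW} have constructed uniformly elliptic
systems with $H>1/2$ for which $|X_1-x|$ has no Gaussian lower tail.
\end{rem}

\noindent\textbf{Organization of the paper.} Section~\ref{s:prelim} lists the
standard facts that we quote. Section~\ref{s:distance} constructs the lifting
and proves Theorem~\ref{thm:distance}. Section~\ref{s:density} proves
Theorems~\ref{thm:main} and~\ref{thm:positive}.

\begin{notation}
The symbol $|\cdot|$ denotes the Euclidean norm of a vector, the operator norm
of a matrix, or the Lebesgue measure of a set. The volume of the unit ball of
$\R^N$ is $\omega_N$. The letters $c,C$ denote positive constants that may
change from line to line. They depend only on $H$ and $V=(V_1,\dots,V_d)$,
unless a subscript indicates otherwise.
\end{notation}

\section{Preliminary results}\label{s:prelim}

This section contains everything that we take from the literature.

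\subsection{Rough differential equations}

By a \textit{rough path} we mean a geometric $4$-rough path over $\R^d$, indexed
by $[0,1]$ and started at $0$. Thus a rough path is a limit, in the
$4$-variation metric, of Lipschitz paths together with their iterated integrals
$\mathbf w^1,\dots,\mathbf w^4$. The exponent $4$ serves for all $H>1/4$ at
once. We use the homogeneous norm
\[
\|w\|=\max_{1\le i\le4}\ \sup_{0=s_0<\dots<s_m=1}
\Big(\sum_{j}|\mathbf w^i_{s_{j-1},s_j}|^{4/i}\Big)^{1/4}.
\]
It is continuous, satisfies $\|\lambda w\|=|\lambda|\,\|w\|$ and
$\sup_s|w_s|\le\|w\|$, and does not increase under restriction or
reparametrization. Moreover $w\to0$ if and only if $\|w\|\to0$. We need only
the basic continuity theorem (cf. \cite[Section 9.4 and Theorem 10.26]{FV10}).

\begin{prop}\label{prop:rde}
Let $f,\tilde f$ be matrix-valued $C_b^\infty$ functions on a Euclidean space,
and let $h$ be a smooth vector-valued path. The map sending $(w,Z_0)$ to the
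solution of
\[
dZ=f(Z)\,dw+\tilde f(Z)\,dh
\]
extends continuously from Lipschitz paths $w$ to rough paths, for the uniform
norm on $Z$. If $\|w\|\le1$, two solutions satisfy
$\sup_s|Z_s-Z'_s|\le C_{f,\tilde f,h}\,|Z_0-Z'_0|$.
\end{prop}

In particular $\Phi_s(x;w+h)$ is well defined for a rough path $w$ and a smooth
path $h$, and it is continuous in $w$.

\subsection{Stochastic analysis of fractional Brownian motion}

We shall use the following facts, valid for all $H\in(1/4,1)$.

\begin{itemize}
\item[(F1)] The process $B$ has a canonical lift to a rough path, again denoted
by $B$ (cf. \cite{CQ} and \cite[Chapter 15]{FV10}). By self-similarity, $X_t$
has the same law as $\Phi_1(x;t^HB)$.

\item[(F2)] The space $\bch$ is the image of $L^2$ under fractional integration
of order $H+1/2$ (cf. \cite{DU}), so it contains all smooth paths that vanish
near $0$. It embeds continuously in the space of paths of finite $q$-variation
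for some $q<2$ (cf. \cite{FV06}). Hence each $h\in\bch$ defines a rough path,
and $\|h\|\le C_H\|h\|_{\bch}$.

\item[(F3)] Let $I:\bch\to L^2(\PP)$ be the Wiener integral, which is a linear
isometry. For smooth $h\in\bch$, $\sigma>0$ and bounded measurable $f$,
\[
\E\big[f(\Phi_1(x;\sigma B))\big]
=\E\Big[f(\Phi_1(x;\sigma B+h))\,
\exp\Big(-\frac{I(h)}{\sigma}-\frac{\|h\|_{\bch}^2}{2\sigma^2}\Big)\Big].
\]
This is the Cameron-Martin theorem, combined with the fact that the lift
commutes almost surely with translation by $h$ (cf. \cite[Lemma 15.58]{FV10}).

\item[(F4)] For $t>0$ the variable $X_t$ has a continuous density (cf.
\cite{BH07,CHLT15}). We use this only to write
$p(t,x,y)=\lim_{r\to0}\PP(|X_t-y|<r)/(\omega_Nr^N)$.

\item[(F5)] For every $\eta>0$ we have $\PP(\|B\|<\eta)>0$, by the support
theorem (cf. \cite[Theorem 15.60]{FV10}). This is needed only for
Theorem~\ref{thm:positive}.
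\end{itemize}

\section{Local estimate for the control distance function}\label{s:distance}

This section is deterministic. The Hurst parameter does not appear before
Section~\ref{s:proof-distance}, so the constants $K,a,L,\delta,\kappa$
introduced below depend only on $V$.

\subsection{The frame of brackets}\label{s:frame}

Let $\ca$ be the set of words with $1\le|\alpha|\le l$, and let $n$ be its
cardinality. We identify $\R^n$ with $\R^{\ca}$, with basis $(e_\alpha)$, and
$\R^d$ with the span of the one-letter words. Define linear maps
\[
W_\ep(x):\R^n\to\R^N,\qquad W_\ep(x)e_\alpha=\ep^{|\alpha|}V_{[\alpha]}(x).
\]
By \eqref{eq:hypo}, $W_1$ has the right inverse $Q=W_1^*(W_1W_1^*)^{-1}$, which
is of class $C_b^\infty$.

Given $\ep\in(0,1]$ and $u\in L^1([0,1];\R^n)$, let $\phi_u$ be the time-one map
of the equation $\dot\gamma_s=W_\ep(\gamma_s)u_s$. Set
\[
\rho_\ep(x,y)=\inf\{\|u\|_{L^1}:\phi_u(x)=y\},\qquad
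U_\ep(x,r)=\{y:\rho_\ep(x,y)<r\}.
\]
Since curves can be reversed and concatenated, $\rho_\ep$ is symmetric and
satisfies the triangle inequality.

\begin{lem}\label{lem:rho}
There is $K\ge1$ such that for all $\ep,\theta\in(0,1]$:

\noindent(i) $(K\ep)^{-1}|x-y|\le\rho_\ep(x,y)\le K\ep^{-l}|x-y|$;

\noindent(ii) $\rho_{\theta\ep}\le\theta^{-l}\rho_\ep$;

\noindent(iii) $\phi_u$ is Lipschitz with constant $\exp(K\|u\|_{L^1})$.
\end{lem}

\begin{proof}
The map $W_\ep$ and its derivative are bounded by $K\ep$. This gives the first
inequality in (i) and, by Gronwall's lemma, (iii). The segment
$\gamma_s=x+s(y-x)$ corresponds to the control
$u^\alpha_s=\ep^{-|\alpha|}(Q(\gamma_s)(y-x))^\alpha$, which gives the second
inequality in (i). For (ii), note that a curve with control $(u^\alpha)$ at
scale $\ep$ has control $(\theta^{-|\alpha|}u^\alpha)$ at scale $\theta\ep$.
\end{proof}

In particular the balls $U_\ep(x,r)$ are bounded, open and non-empty. Next we
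express brackets in the frame $W_\ep$. Define $n\times n$ matrices
$\Gamma_i^\ep(x)$ by
\[
\Gamma_i^\ep(x)e_\alpha=
\begin{cases}
e_{(i,\alpha)}, & |\alpha|<l,\\[1mm]
\sum_{\beta\in\ca}\ep^{\,l+1-|\beta|}\,\big(QV_{[(i,\alpha)]}\big)^\beta(x)\,e_\beta,
& |\alpha|=l.
\end{cases}
\]
Then $[\ep V_i,W_\ep e_\alpha]=W_\ep\Gamma_i^\ep e_\alpha$. In other words, for
every $Y\in\R^n$,
\begin{equation}\label{eq:bracket}
\nabla(W_\ep Y)\,\ep V_i=\ep\nabla V_i\,W_\ep Y+W_\ep\Gamma_i^\ep Y .
\end{equation}
The entries of $\Gamma_i^\ep$ are polynomials in $\ep$ with $C_b^\infty$
coefficients. At $\ep=0$ we get a \emph{constant} matrix $S_i=\Gamma_i^0$, which
sends $e_\alpha$ to $e_{(i,\alpha)}$ if $|\alpha|<l$ and to $0$ if $|\alpha|=l$.

\subsection{A regular loop and its perturbations}

Let $\cc$ be the space of smooth paths $[0,1]\to\R^d$ that start at $0$ and
whose derivative has compact support in $(1/2,1)$. The first half of the time
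interval is kept free for later use.

\begin{lem}\label{lem:loop}
There are $g,k_1,\dots,k_n\in\cc$, depending only on $d$ and $l$, such that:

\noindent(i) $\Phi_1(x;\ep g)=x$ for all $x$ and $\ep$;

\noindent(ii) if $Y^j$ solves $dY^j=-\sum_iS_iY^j\,dg^i+dk_j$ with $Y^j_0=0$,
then the matrix with columns $Y^1_1,\dots,Y^n_1$ is the identity.
\end{lem}

\begin{proof}
Let $\cg$ be the group generated by the matrices $\exp(sS_i)$, $s\in\R$,
$i\le d$. The span of $\{Me_i:M\in\cg,\ i\le d\}$ is invariant under $\cg$,
hence under each $S_i$, and it contains $e_1,\dots,e_d$. It therefore contains
every $e_\alpha$. Choose a finite set $\cg_0\subset\cg$ such that the vectors
$Me_i$, with $M\in\cg_0$ and $i\le d$, span $\R^n$.

To a path $g$ associate the solution of $dM=\sum_iMS_i\,dg^i$, $M_0=\Id$. When
$g$ moves by $s$ along the $i$-th axis, $M$ is multiplied on the right by
$\exp(sS_i)$. So there is a polygonal path along which $M$ visits every element
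of $\cg_0$. Let $g$ be this path followed by its reversal, parametrized so as to
belong to $\cc$. Then (i) holds.

The solution of $dY=-\sum_iS_iY\,dg^i+dk$, $Y_0=0$, is
\begin{equation}\label{eq:duhamel}
Y_s=M_s^{-1}\int_0^sM_r\,dk_r .
\end{equation}
If $\nu\in\R^n$ is orthogonal to $\int_0^1M_r\,dk_r$ for all $k\in\cc$, then it
is orthogonal to $M_re_i$ for all $r\in(1/2,1)$ and $i\le d$, and so $\nu=0$.
Hence the linear map $k\mapsto Y_1$ sends $\cc$ onto $\R^n$. Take for the $k_j$
preimages of the basis vectors.
\end{proof}

We fix these paths and write $k_\xi=\sum_{j=1}^n\xi_jk_j$. Given a point $x$, a
scale $\ep$ and a rough path $w$, our main object is the map
\begin{equation}\label{eq:F}
F(\lambda,\xi)=\Phi_1\big(x;\ep(\lambda w+g+k_\xi)\big),
\qquad(\lambda,\xi)\in\R\times\R^n .
\end{equation}

\begin{lem}\label{lem:derivative}
There are $a\in(0,1)$ and $L\ge2$ with the following property. Let
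$\cd=\{\xi\in\R^n:|\xi|<a\}$. For all $x\in\R^N$, $\ep\in(0,a]$ and $\|w\|<1$,
the map $F$ is $C^1$ on $(-a,a)\times\cd$, and there
\begin{equation}\label{eq:dF}
\partial_\lambda F=W_\ep(F)\,b,\qquad\partial_\xi F=W_\ep(F)\,A,
\end{equation}
where the vector $b(\lambda,\xi)$ and the $n\times n$ matrix $A(\lambda,\xi)$
are continuous and satisfy
\[
|b|\le L,\qquad|A-\Id|\le\tfrac12,\qquad
|A(\lambda,\xi)-A(\lambda,\xi')|\le L|\xi-\xi'| .
\]
\end{lem}

\begin{proof}
Suppose first that $w$ is Lipschitz. Put $\xi_0=\lambda$, $k_0=w$ and
$v=g+\sum_{j=0}^n\xi_jk_j$, and consider the system
\begin{equation}\label{eq:system}
dx_s=\sum_i\ep V_i(x_s)\,dv^i_s,\qquad
dY^j_s=-\sum_i\Gamma_i^\ep(x_s)Y^j_s\,dv^i_s+dk_{j,s}\quad(0\le j\le n),
\end{equation}
with $x_0=x$ and $Y^j_0=0$. Thus $x_1=F(\lambda,\xi)$.

\smallskip
\noindent\textit{Step 1: The identity.} By \eqref{eq:bracket}, the path
$\eta_s=W_\ep(x_s)Y^j_s$ satisfies
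\[
d\eta_s=\sum_i\ep\nabla V_i(x_s)\,\eta_s\,dv^i_s+\sum_i\ep V_i(x_s)\,dk^i_{j,s},
\qquad\eta_0=0 .
\]
This is the equation for $\partial x_s/\partial\xi_j$. So \eqref{eq:dF} holds
with $b=Y^0_1$ and $A=(Y^1_1,\dots,Y^n_1)$.

\smallskip
\noindent\textit{Step 2: The bounds.} Regard $\zeta=(\ep,\lambda,\xi)$ as one
more component of the solution, with $d\zeta=0$, and write
$Y=(Y^0,\dots,Y^n)$. When $\zeta=0$ we have $v=g$ and $\Gamma_i^\ep=S_i$. Hence
$A=\Id$ by Lemma~\ref{lem:loop}, and $Y^j$ is given by \eqref{eq:duhamel} with
$k=k_j$. Integrating by parts there and using $\sup_s|w_s|<1$, we get
$\sup_s|Y_s|\le R$ at $\zeta=0$, with $R$ independent of $x$ and $w$.

Multiply the coefficients of \eqref{eq:system} by a smooth, compactly supported
function of $(\zeta,Y)$ that equals $1$ on $\{|\zeta|\le1,\ |Y|\le R+1\}$.
Proposition~\ref{prop:rde} applies to the truncated system, with
$h=(g,k_1,\dots,k_n)$. Its solution is therefore Lipschitz in $\zeta$, with a
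constant $L_0\ge1$ independent of $s$, $x$ and $w$. For $|\zeta|\le1/L_0$ this
solution stays in the region where the cut-off equals $1$, so it solves
\eqref{eq:system}. The stated bounds follow with $a=1/(6L_0)$ and
$L=\max(2,L_0,R+1)$.

\smallskip
\noindent\textit{Step 3: Rough $w$.} Approximate $w$ by Lipschitz paths of norm
less than $1$. By Proposition~\ref{prop:rde}, the corresponding functions
$F,b,A$ converge pointwise. They are uniformly Lipschitz in $(\lambda,\xi)$, so
they converge uniformly. Hence \eqref{eq:dF} and the bounds pass to the limit.
\end{proof}

We have $F(0,0)=x$ by Lemma~\ref{lem:loop}\,(i). By \eqref{eq:dF}, the curve
$s\mapsto F(s\lambda,s\xi)$ has control $\lambda b+A\xi$, and thus
\begin{equation}\label{eq:image}
\rho_\ep\big(x,F(\lambda,\xi)\big)\le L(|\lambda|+|\xi|)
\qquad\text{on }(-a,a)\times\cd .
\end{equation}
Conversely, curves in $\R^N$ can be lifted to $\cd$. From now on we set
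\[
\delta=\min\Big(\frac a{10},\frac1{20L},\frac1{4K}\Big),\qquad
\kappa=\frac{\delta}{4L}.
\]

\begin{lem}\label{lem:lift}
In the setting of Lemma~\ref{lem:derivative}, let $|\lambda|<a$ and
$\|u\|_{L^1}<2\delta$. Then $\phi_u$ is $2$-Lipschitz, and there is a map
$\psi_u:\{|\xi|<a/2\}\to\cd$ such that
\[
F(\lambda,\psi_u(\xi))=\phi_u(F(\lambda,\xi))
\qquad\text{and}\qquad
|\xi-\xi'|\le2\,|\psi_u(\xi)-\psi_u(\xi')| .
\]
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:rho}\,(iii), since
$e^{2K\delta}\le2$. On $\cd$, the matrix $A(\lambda,\cdot)^{-1}$ is bounded by
$2$ and is $4L$-Lipschitz. A solution of
\[
\dot\xi(s)=A(\lambda,\xi(s))^{-1}u_s,\qquad|\xi(0)|<a/2,
\]
moves by at most $4\delta<a/2$, so it exists in $\cd$ up to time $1$. Let
$\psi_u$ be the time-one map. By \eqref{eq:dF}, the curve
$\gamma_s=F(\lambda,\xi(s))$ solves $\dot\gamma_s=W_\ep(\gamma_s)u_s$, which
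gives the identity. Gronwall's lemma, applied backwards in time, gives the
inequality with constant $e^{8L\delta}\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:distance}}\label{s:proof-distance}

We compare the balls of $d_H$ with the sets $U_\ep(x,\delta)$, which do not
depend on $H$.

\begin{prop}\label{prop:balls}
There is $\Lambda=\Lambda_{H,V}\ge1$ such that for all $x\in\R^N$ and
$\ep\in(0,a]$,
\[
B_H(x,\ep/\Lambda)\subset U_\ep(x,\delta)\subset B_H(x,\Lambda\ep).
\]
Moreover, each point of $U_\ep(x,\delta)$ equals $\Phi_1(x;h)$ for some
$h\in\cc$.
\end{prop}

\begin{proof}
Let $y\in U_\ep(x,\delta)$, say $y=\phi_u(x)$ with $\|u\|_{L^1}<\delta$. Apply
Lemma~\ref{lem:lift} with $w=0$ and $\lambda=0$, and put $\xi=\psi_u(0)$. Then
\[
y=\phi_u(F(0,0))=F(0,\xi)=\Phi_1\big(x;\ep(g+k_\xi)\big).
\]
This control lies in $\cc$, and $\cc\subset\bch$ by (F2). Its Cameron-Martin
norm is at most $\ep(\|g\|_{\bch}+\sum_j\|k_j\|_{\bch})$. This proves the last
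assertion, and the second inclusion for $\Lambda$ large.

Now let $y=\Phi_1(x;h)$ with $\|h\|_{\bch}<\ep/\Lambda$, and put
$w_s=(\kappa\ep)^{-1}h_{(2s)\wedge1}$. By (F2), we have $\|w\|<1$ if $\Lambda$
is large. The path $\ep(\kappa w+g)$ runs through $h$ during $[0,1/2]$ and
through the loop $\ep g$ during $[1/2,1]$. Hence $F(\kappa,0)=y$, and
\eqref{eq:image} gives $\rho_\ep(x,y)\le L\kappa<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Let $\delta_0=\delta a^l/K$. For $0<|x-y|<\delta_0$, set
\[
\rho(x,y)=\inf\{\ep\in(0,a]:y\in U_\ep(x,\delta)\}.
\]
Lemma~\ref{lem:rho}\,(i) shows that
\[
\frac{|x-y|}{K\delta}\le\rho(x,y)\le\Big(\frac{K|x-y|}{\delta}\Big)^{1/l}<a .
\]
The second inclusion in Proposition~\ref{prop:balls} gives
$d_H(x,y)\le\Lambda\rho(x,y)$. The first one, applied to each $\ep<\rho(x,y)$,
gives $d_H(x,y)\ge\rho(x,y)/\Lambda$. Since $\rho$ and $\delta_0$ do not depend
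on $H$, all the assertions follow.
\end{proof}

\section{Local lower estimate for the density of the solution}\label{s:density}

The proof of Theorem~\ref{thm:main} has three steps. First we bound from below
the measure of the set of parameters $\xi$ that $F$ sends close to a given
point. Next we deduce from this bound that volumes of balls grow at most
polynomially. Finally we bring in the noise.

\subsection{Step one: a lower estimate in parameter space}

\begin{prop}\label{prop:key}
Let $x\in\R^N$, $\ep\in(0,a]$, $\theta\in(0,1]$, $\|w\|<1$ and
$|\lambda|\le\kappa\theta$. Then for all $y\in U_\ep(x,\delta)$ and
$0<r\le\theta\delta\ep^l/K$,
\begin{equation}\label{eq:key}
\big|\{\xi\in\cd:|F(\lambda,\xi)-y|<r\}\big|
\ge\frac{c_V\,\theta^n\,r^N}{|U_\ep(x,\theta\delta)|}.
\end{equation}
\end{prop}

\begin{proof}
Let $E$ be the set on the left of \eqref{eq:key}. For $z\in\R^N$ put
\[
E_z=\{\xi:|\xi|<\kappa\theta,\ |F(\lambda,\xi)-z|<r/2\}.
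\]
If $z\in U_\ep(x,\theta\delta)$, then $\rho_\ep(z,y)<2\delta$, so $y=\phi_u(z)$
for some $u$ with $\|u\|_{L^1}<2\delta$. By Lemma~\ref{lem:lift}, $\psi_u$ maps
$E_z$ into $E$ and has a $2$-Lipschitz inverse. We obtain the Harnack inequality
\begin{equation}\label{eq:harnack}
|E_z|\le2^n|E|\qquad\text{for all }z\in U_\ep(x,\theta\delta).
\end{equation}
For all other $z$ the set $E_z$ is empty. Indeed, if $\xi\in E_z$, then
\eqref{eq:image} and Lemma~\ref{lem:rho}\,(i) give
\[
\rho_\ep(x,z)<2L\kappa\theta+K\ep^{-l}r/2\le\theta\delta .
\]
Integrating \eqref{eq:harnack} in $z$ and using Fubini's theorem, we conclude
that
\[
2^n|E|\cdot|U_\ep(x,\theta\delta)|\ge\int_{\R^N}|E_z|\,dz
=\omega_n(\kappa\theta)^n\,\omega_N(r/2)^N .\qedhere
\]
\end{proof}

\subsection{Step two: growth of volumes}

\begin{cor}\label{cor:volume}
For all $x\in\R^N$ and $0<\sigma\le\ep\le a$,
\[
|U_\ep(x,\delta)|\le C\,(\ep/\sigma)^{nl}\,|B_H(x,\sigma)| .
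\]
\end{cor}

\begin{proof}
Take $w=0$ and $\lambda=0$ in \eqref{eq:key}, and integrate over
$y\in U_\ep(x,\delta)$. By Fubini's theorem, the integral of the left side is at
most $|\cd|\,\omega_Nr^N$. Hence
\[
|U_\ep(x,\delta)|\le C\,\theta^{-n}\,|U_\ep(x,\theta\delta)|
\qquad\text{for all }\theta\in(0,1].
\]
Choose $\theta=(\sigma/(\Lambda\ep))^l$. By Lemma~\ref{lem:rho}\,(ii) and
Proposition~\ref{prop:balls},
\[
U_\ep(x,\theta\delta)\subset U_{\sigma/\Lambda}(x,\delta)\subset B_H(x,\sigma).
\qedhere
\]
\end{proof}

\subsection{Step three: averaging the Cameron-Martin formula}

Write $\sigma=t^H$. Given $\ep>0$ and a smooth path $h\in\bch$, put
\[
h_\xi=h+\ep(g+k_\xi),\qquad
Z_\xi=\exp\Big(-\frac{I(h_\xi)}{\sigma}-\frac{\|h_\xi\|_{\bch}^2}{2\sigma^2}\Big),
\]
where $I(h_\xi)=I(h)+\ep I(g)+\ep\sum_j\xi_jI(k_j)$. Apply (F1) and (F3) with
the shift $h_\xi$, and average over $\xi\in\cd$. This gives
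\begin{equation}\label{eq:average}
\PP(|X_t-y|<r)=\frac1{|\cd|}\,\E\int_{\cd}
\mathbf 1_{\{|\Phi_1(x;\,\sigma B+h_\xi)-y|<r\}}\,Z_\xi\,d\xi .
\end{equation}
Both remaining theorems follow by inserting \eqref{eq:key} into this identity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $R$, depending only on $H$, $d$ and $l$, so that the event
\[
\Omega_0=\Big\{\|B\|+|I(g)|+\sum_j|I(k_j)|<R\Big\}
\]
has probability at least $1/2$. Put $K_1=\max(\Lambda,R/\kappa)$ and
$r_0=a/K_1$. Assume that $\sigma+d_H(x,y)\le r_0$, and set
\[
\ep=K_1\big(\sigma+d_H(x,y)\big),\qquad\lambda=R\sigma/\ep,\qquad w=B/R,
\qquad h=0 .
\]
Then $\sigma\le\ep\le a$ and $\lambda\le\kappa$. Also $d_H(x,y)<\ep/\Lambda$, so
$y\in U_\ep(x,\delta)$ by Proposition~\ref{prop:balls}. Since
$\sigma B=\ep\lambda w$, we have
\[
\Phi_1(x;\sigma B+h_\xi)=F(\lambda,\xi).
\]
On $\Omega_0$ we have $\|w\|<1$ and, for all $\xi\in\cd$,
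\[
Z_\xi\ge\exp(-R\ep/\sigma-C\ep^2/\sigma^2)\ge\exp(-C\ep^2/\sigma^2).
\]
Restrict the expectation in \eqref{eq:average} to $\Omega_0$, and apply
Proposition~\ref{prop:key} with $\theta=1$. For $r\le\delta\ep^l/K$ we get
\[
\PP(|X_t-y|<r)\ge\frac{c\,r^N\exp(-C\ep^2/\sigma^2)}{|U_\ep(x,\delta)|}.
\]
Divide by $\omega_Nr^N$ and let $r\to0$. By (F4) and
Corollary~\ref{cor:volume},
\[
p(t,x,y)\ge\frac{c\,(\sigma/\ep)^{nl}\exp(-C\ep^2/\sigma^2)}{|B_H(x,\sigma)|}.
\]
Finally, $(\sigma/\ep)^{nl}\ge\exp(-nl\,\ep^2/\sigma^2)$ and
$\ep^2/\sigma^2\le2K_1^2\big(1+d_H(x,y)^2/\sigma^2\big)$. This proves
\eqref{eq:gaussian}, of which \eqref{eq:local} is a special case.
\end{proof}

\subsection{Proof of Theorem \ref{thm:positive}}

Fix $t$, $x$ and $y$, and take $\ep=a$. By Lemma~\ref{lem:rho}\,(i), we have
$z'\in U_a(z,\delta)$ whenever $|z-z'|<\delta_0$. Cut the segment from $x$ to
$y$ into pieces shorter than $\delta_0$, and join the ends of each piece by a
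control in $\cc$, using Proposition~\ref{prop:balls}. Concatenating these
controls and rescaling time, we obtain a smooth path $h$ that vanishes near $0$,
is constant on $[1/2,1]$, and satisfies $\Phi_{1/2}(x;h)=y$.

Let $x'=\Phi_{1/2}(x;\sigma B+h)$. By Proposition~\ref{prop:rde}, there is
$\eta\in(0,\kappa a/\sigma)$ such that $|x'-y|<\delta_0$ whenever $\|B\|<\eta$.
By (F5), for $R$ large enough the event
\[
\Omega_1=\Big\{\|B\|<\eta,\ \ |I(h)|+|I(g)|+\sum_j|I(k_j)|<R\Big\}
\]
has positive probability. On $\Omega_1$ we have $y\in U_a(x',\delta)$, and the
rough path
\[
w_s=\frac{\sigma}{\kappa a}\,\big(B_{s\vee(1/2)}-B_{1/2}\big)
\]
satisfies $\|w\|<1$. Since $g$ and the $k_j$ vanish on $[0,1/2]$, the flow
property gives
\[
\Phi_1(x;\sigma B+h_\xi)=\Phi_1\big(x';a(\kappa w+g+k_\xi)\big).
\]
The right side is the map \eqref{eq:F} with starting point $x'$ and
$\lambda=\kappa$, so Proposition~\ref{prop:key} applies with $\theta=1$.
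Moreover $|U_a(x',\delta)|\le\omega_N(Ka\delta)^N$ by
Lemma~\ref{lem:rho}\,(i), and $Z_\xi$ is bounded below by a positive constant
on $\Omega_1\times\cd$. Hence \eqref{eq:average} yields
\[
\PP(|X_t-y|<r)\ge c_{H,V,t,x,y}\,r^N\qquad\text{for all }0<r\le\delta_0 .
\]
By (F4), we conclude that $p(t,x,y)>0$.\qed

\begin{thebibliography}{99}

\bibitem{BFO19} F. Baudoin, Q. Feng and C. Ouyang, Density of the signature
process of fBm, \textit{arXiv:1904.09384}, 2019.

\bibitem{BH07} F. Baudoin and M. Hairer, A version of H\"ormander's theorem for
the fractional Brownian motion, \textit{Probab. Theory Related Fields} 139
(2007) 373--395.

\bibitem{BNOT16} F. Baudoin, E. Nualart, C. Ouyang and S. Tindel, On probability
laws of solutions to differential systems driven by a fractional Brownian
motion, \textit{Ann. Probab.} 44 (2016) 2554--2590.

\bibitem{BOZ15} F. Baudoin, C. Ouyang and X. Zhang, Varadhan estimates for rough
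differential equations driven by fractional Brownian motions,
\textit{Stochastic Process. Appl.} 125 (2015) 634--652.

\bibitem{BOZ16} F. Baudoin, C. Ouyang and X. Zhang, Smoothing effect of rough
differential equations driven by fractional Brownian motions, \textit{Ann. Inst.
H. Poincar\'e Probab. Statist.} 52 (2016) 412--428.

\bibitem{BL91} G. Ben Arous and R. L\'eandre, D\'ecroissance exponentielle du
noyau de la chaleur sur la diagonale II, \textit{Probab. Theory Related Fields}
90 (1991) 377--402.

\bibitem{Bismut} J.-M. Bismut, \textit{Large deviations and the Malliavin
calculus}, Birkh\"auser, 1984.

\bibitem{BGW} H. Boedihardjo, X. Geng and S. Wang, Optimal tail estimates for
differential equations driven by fractional Brownian motion,
\textit{arXiv:2610.06152}, 2026.

\bibitem{CF10} T. Cass and P. Friz, Densities for rough differential equations
under H\"ormander's condition, \textit{Ann. of Math.} 171 (2010) 2115--2141.

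\bibitem{CHLT15} T. Cass, M. Hairer, C. Litterer and S. Tindel, Smoothness of
the density for solutions to Gaussian rough differential equations,
\textit{Ann. Probab.} 43 (2015) 188--239.

\bibitem{Coron} J.-M. Coron, Global asymptotic stabilization for controllable
systems without drift, \textit{Math. Control Signals Systems} 5 (1992) 295--312.

\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and
fractional Brownian motions, \textit{Probab. Theory Related Fields} 122 (2002)
108--140.

\bibitem{DU} L. Decreusefond and A. S. \"Ust\"unel, Stochastic analysis of the
fractional Brownian motion, \textit{Potential Anal.} 10 (1999) 177--214.

\bibitem{FV06} P. Friz and N. Victoir, A variation embedding theorem and
applications, \textit{J. Funct. Anal.} 239 (2006) 631--637.

\bibitem{FV10} P. Friz and N. Victoir, \textit{Multidimensional stochastic
processes as rough paths: theory and applications}, Cambridge University Press,
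2010.

\bibitem{GOT} X. Geng, C. Ouyang and S. Tindel, Precise local estimates for
differential equations driven by fractional Brownian motion: hypoelliptic case,
\textit{Ann. Probab.} 50 (2022) 649--687. Theorem numbers refer to
\textit{arXiv:2008.01229}.

\bibitem{IP} Y. Inahama and B. Pei, Positivity of the density for rough
differential equations, \textit{arXiv:2006.09631}, 2020.

\bibitem{JS86} D. Jerison and A. S\'anchez-Calle, Estimates for the heat kernel
for a sum of squares of vector fields, \textit{Indiana Univ. Math. J.} 35 (1986)
835--854.

\bibitem{Ku03} S. Kusuoka, Malliavin calculus revisited, \textit{J. Math. Sci.
Univ. Tokyo} 10 (2003) 261--277.

\bibitem{KS87} S. Kusuoka and D. Stroock, Applications of the Malliavin
calculus, Part III, \textit{J. Fac. Sci. Univ. Tokyo} 34 (1987) 391--442.

\bibitem{Lyons98} T. Lyons, Differential equations driven by rough signals,
\textit{Rev. Mat. Iberoam.} 14 (1998) 215--310.

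\bibitem{MN09} P. Malliavin and E. Nualart, Density minoration of a strongly
non-degenerated random variable, \textit{J. Funct. Anal.} 256 (2009) 4197--4214.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by
vector fields I: basic properties, \textit{Acta Math.} 155 (1985) 103--147.

\bibitem{Sussmann} H. J. Sussmann, A continuation method for nonholonomic
path-finding problems, \textit{Proceedings of the 32nd IEEE Conference on
Decision and Control} (1993) 2718--2723.

\end{thebibliography}
\end{document}
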